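\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TR}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}
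\newcommand{\tom}{\widetilde\omega}
\newcommand{\tal}{\widetilde\alpha}

\title{Dynamics of mean-field Fermi systems with arbitrary pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the time-dependent Hartree-Fock-Bogoliubov equation from many-body fermionic dynamics in the coupled mean-field and semiclassical scaling, for regular interactions and for every quasi-free initial state with $N$ particles on average. The state may be pure or mixed, its pairing matrix may be of any size, and no semiclassical structure is required. The Hilbert-Schmidt error on the generalized one-particle density matrix is at most $Ce^{Ct}K^{3/2}N^{-4/3}$, where $K\in[N^{2/3},3N]$ is an explicit functional of the initial state. We show that this dependence on $K$ and $N$ is optimal. We also treat correlation functions of all orders, and prove that the exchange and pairing fields can be dropped without loss of accuracy.
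\end{abstract}

\tableofcontents

\section{Introduction}

Consider a gas of about $N\gg1$ fermions in $\mathbb R^3$, with $M$ spin states. If the gas fills a volume of order one, the Pauli principle forces its kinetic energy to be at least of order $N^{5/3}$. In the mean-field regime the interaction energy is of the same order, and on the natural time scale the state obeys
\begin{equation}\label{eq:S}
i\eps\partial_t\psi_t=\mathcal H_N\psi_t,\qquad
\mathcal H_N=\bigoplus_{n\ge0}\Big(-\sum_{j=1}^n\eps^2\Delta_j+\frac1N\sum_{i<j}^nV(x_i-x_j)\Big),\qquad \eps=N^{-1/3}.
\end{equation}
We work in Fock space, since states with pairing have no definite particle number.

For Slater determinants, the effective description of \eqref{eq:S} is given by Hartree-Fock theory. It was justified for analytic potentials and short times in \cite{EESY}, and for regular potentials and all times in \cite{BPS}; see also \cite{PP}. Later work covers mixed states \cite{BJPSS}, singular potentials \cite{PRSS,CLS}, extended gases \cite{FPS} and magnetic fields \cite{BBMN}. The trace and Hilbert-Schmidt estimates in these papers rely on a \emph{semiclassical structure} of the initial one-particle density matrix $\omega$, that is, on the smallness of its commutators with position and momentum.

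A general quasi-free state is described by $\omega$ together with a pairing matrix $\alpha$, and the expected effective dynamics is the Hartree-Fock-Bogoliubov (HFB) equation. See \cite{BLS} for the static theory, \cite{BSS} for the Cauchy problem and \cite{CLS2} for the semiclassical limit. The HFB equation was derived from \eqref{eq:S} by Marcantoni, Porta and Sabin \cite{MPS}, whose theorem is the closest earlier result. They consider pure states with $\tr\omega=N$ and
\begin{equation}\label{eq:MPS}
\|\alpha\|_\HS+\sup_p\frac{\|[\omega,e^{ip\cdot x}]\|_\HS}{1+|p|}+\|[\omega,\eps\nabla]\|_\HS\le CN^{1/3},\qquad \|[\alpha,\eps\nabla]\|_\HS\le CN,
\end{equation}
and bound the Hilbert-Schmidt error on $\omega$ and $\alpha$ by $C\exp(C\exp Ct)$. The first condition restricts the pairing to a fraction $N^{-1/3}$ of the particles. Two questions are left open in \cite{MPS}: whether larger pairing matrices can be allowed, and whether under \eqref{eq:MPS} the HFB equation can be replaced by the simpler Hartree-Bogoliubov equation.

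We answer both questions positively, for the same potentials. In fact all of \eqref{eq:MPS} can be removed, and so can purity. To any quasi-free state with $\tr\omega=N$ we associate a number $K\in[N^{2/3},3N]$, which is $O(N^{2/3})$ under \eqref{eq:MPS}. If $\gamma_{\psi_t},\pi_{\psi_t}$ are the one-particle density matrix and the pairing matrix of its many-body evolution, and $\omega_t,\alpha_t$ solve the HFB equation, we prove
\begin{equation}\label{eq:intro}
\|\gamma_{\psi_t}-\omega_t\|_\HS+\|\pi_{\psi_t}-\alpha_t\|_\HS\le Ce^{Ct}\,K^{3/2}N^{-4/3}.
\end{equation}
The right-hand side is of order $N^{-1/3}$ under \eqref{eq:MPS}, and at most of order $N^{1/6}$ in general, to be compared with the natural scale $N^{1/2}$. Throughout the range of $K$, we exhibit states for which no pure quasi-free approximation does better. As a by-product, the trace-norm error $N^{1/6}$ of \cite{BPS} for Slater determinants with semiclassical structure is lowered to $O(1)$.

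The rate \eqref{eq:intro} has a simple interpretation. The Fourier modes of the density fluctuate by $K^{1/2}$. Hence the mean-field potential fluctuates by $K^{1/2}/N$, and produces a random phase of size $\delta=K^{1/2}/(N\eps)$, which is always $O(N^{-1/6})$. This phase averages out to first order, and changes the density matrices by $\delta^2K^{1/2}$ to second order. A related blurring of the order parameter is known in the physics of paired Fermi gases \cite{KCS}.

As in \cite{BPS,BJPSS,MPS}, we count the excitations over a time-dependent quasi-free state. We do not, however, estimate the density fluctuations through the number of excitations, which is the step that requires \eqref{eq:MPS}. We estimate them first and directly, using that two density modes evolved to different times by the Hartree flow commute up to $O(\eps)$ in operator norm, whatever the state. This idea is due to Golse and Paul \cite{GP}, who used it for factorized initial data and smoother potentials, to obtain a mean-field limit in a negative Sobolev norm, uniformly in the Planck constant. Here we turn it into a closed system of inequalities for the joint moments of the density fluctuations and of the number of excitations. No auxiliary dynamics is needed. For higher correlations we also use an inequality of Christiansen \cite{Ch} and Visconti \cite{Vi}.

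Section~\ref{sec:fock} recalls the formalism and Section~\ref{sec:main} states the results. Section~\ref{sec:fluct} contains the estimates on the fluctuations, from which the upper bounds are deduced in Section~\ref{sec:proof}. The lower bound is proved in Appendix~\ref{app}.

\section{Fock space, Bogoliubov transformations and quasi-free states}\label{sec:fock}

\subsection{Fock space}
Let $\h=L^2(\mathbb R^3\times\{1,\dots,M\})$. We write $\F$ for the fermionic Fock space, $\Omega$ for the vacuum, $a_\bx,a^*_\bx$ for the annihilation and creation operators, $d\Gamma(A)$ for the second quantization of $A$, and $\cN=d\Gamma(1)$. We set
\[
w=(\cN+1)^{1/2},\qquad e_p=e^{ip\cdot x},\qquad \jb p=1+|p|.
\]
For a unit vector $\varphi\in\F$ we define
\[
\gamma_\varphi(\bx;\by)=\langle\varphi,a^*_\by a_\bx\varphi\rangle,\qquad
\pi_\varphi(\bx;\by)=\langle\varphi,a_\by a_\bx\varphi\rangle,\qquad
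\Gamma_\varphi=\begin{pmatrix}\gamma_\varphi&\pi_\varphi\\ \pi_\varphi^*&1-\overline{\gamma_\varphi}\end{pmatrix}.
\]
Let $\cQ$ be the space of operators $Q=d\Gamma(O_0)+\int O_+(\bx;\by)a^*_\bx a^*_\by+\int O_-(\bx;\by)a_\bx a_\by$ with Hilbert-Schmidt kernels and $O_\pm$ antisymmetric. Let $\|Q\|_\cQ$ be the sum of the three Hilbert-Schmidt norms. By \cite[Lemma 3.1]{BPS},
\begin{equation}\label{eq:fock}
\|d\Gamma(A)\varphi\|\le\|A\|\,\|\cN\varphi\|,\qquad \|Q\varphi\|\le2\|Q\|_\cQ\|w\varphi\|.
\end{equation}

\begin{lemma}[Higher correlations]\label{lem:HS}
For every normal-ordered monomial of degree $2m$, the kernel $\langle\varphi,a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2m}}_{\bx_{2m}}\varphi\rangle$ has $L^2$ norm at most $C_m\|\varphi\|\,\|w^m\varphi\|$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a normalized $n$-particle vector. Fix an orthonormal basis $(f_i)$, and for $I=\{i_1<\dots<i_l\}$ put $a_I=a(f_{i_l})\cdots a(f_{i_1})$. We first show that
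\begin{equation}\label{eq:CV}
\sum_{|I|=|J|=l}|\langle\Psi,a_J^*a_I\Psi\rangle|^2\le e\,(n+1)^l.
\end{equation}
Up to the constant, this is the result of \cite{Ch} for $l=2$ and of \cite{Vi} in general; we include a short proof.

By density we may regard $\Psi=\Psi(a^*)\Omega$ as a polynomial in creation operators. Introduce a second family $b^*$ of creation operators, anticommuting with the first, and let $\lambda^2+\mu^2=1$. Then
\[
\Psi(a^*)\Psi(b^*)\Omega\qquad\text{and}\qquad\Psi(\lambda a^*+\mu b^*)\Psi(\lambda b^*-\mu a^*)\Omega
\]
are unit vectors. The part of the second one with $n$ particles of each kind is
\[
\sum_l\lambda^{2(n-l)}(-\mu^2)^l\sum_{|I|=|J|=l}b_I^*\,(a_I\Psi)(a^*)\,a_J^*\,(a_J\Psi)(b^*)\,\Omega .
\]
Each summand equals $(a_J^*a_I\Psi)(a^*)(a_I^*a_J\Psi)(b^*)\Omega$ times the sign $(-1)^{l(n-l)+ln}=(-1)^l$. The scalar product of the two unit vectors is therefore
\[
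\sum_l\lambda^{2(n-l)}\mu^{2l}\sum_{|I|=|J|=l}|\langle\Psi,a_J^*a_I\Psi\rangle|^2\le1 .
\]
The choice $\mu^2=1/(n+1)$ gives \eqref{eq:CV}.

Now let $T$ be the monomial of the lemma, integrated against a kernel of $L^2$ norm one. Normal ordering writes $T^*T$ as a finite sum of number-preserving $l$-body operators with $l\le2m$. Their kernels have $L^2$ norm at most one, by Cauchy-Schwarz. Applying \eqref{eq:CV} in each sector gives $\|T\varphi\|^2\le C_m\langle\varphi,(\cN+1)^m\varphi\rangle$. The claim follows by duality.
\end{proof}

\subsection{Bogoliubov transformations and quasi-free states}\label{sec:qf}
A Bogoliubov transformation is a unitary $R$ on $\F$ such that $R^*a(f)R=a(\mathsf uf)+a^*(\overline{\mathsf vf})$, with $\mathsf u^*\mathsf u+\mathsf v^*\mathsf v=1$. One has $\|\mathsf v\|_\HS^2=\langle R\Omega,\cN R\Omega\rangle$, and $R^*$ is a Bogoliubov transformation with the same value of $\|\mathsf v\|_\HS$.

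Quasi-free states are the states obeying Wick's rule. Those with $N$ particles on average correspond to the operators
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{pmatrix}\omega&\alpha\\ \alpha^*&1-\overline\omega\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad\alpha^T=-\alpha,\qquad\tr\omega=N.
\end{equation}
From $\Gamma^2\le\Gamma$ we get $\alpha\alpha^*\le\omega(1-\omega)$. The state is pure exactly when $\Gamma^2=\Gamma$, and it is then given by a vector $R\Omega$; see \cite{BLS}.

A mixed state is represented by its standard purification \cite{Ar}, as in \cite{BJPSS}. With $\Sigma=(\Gamma-\Gamma^2)^{1/2}$, the projection $\left(\begin{smallmatrix}\Gamma&i\Sigma\\-i\Sigma&1-\Gamma\end{smallmatrix}\right)$ defines a pure quasi-free state over $\h\oplus\h$ that extends the given one. After exchanging particles and holes in the second copy, it has $2N$ particles on average, so it is again given by a vector $R\Omega$. In the mixed case, $\F$ and $\cN$ refer to this doubled system. Observables on $\h$ are extended by zero to the second copy, propagators are extended by the identity, and $\mathcal H_N$ acts on the first copy only. Correlation functions of $\psi_t$ always refer to the first copy. In both cases $\|\mathsf v\|^2_\HS\le2N$.

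\subsection{The Hartree-Fock-Bogoliubov equation}
We write $V(x)=\int\hat V(q)e^{iq\cdot x}dq$. The HFB equation with initial datum $(\omega,\alpha)$ is
\begin{equation}\label{eq:HFB}
\begin{split}
i\eps\partial_t\omega_t&=[-\eps^2\Delta+V*\rho_t,\omega_t]+\cR_t,\\
i\eps\partial_t\alpha_t&=(-\eps^2\Delta+V*\rho_t)\alpha_t+\alpha_t(-\eps^2\Delta+V*\rho_t)+\cR'_t,
\end{split}
\end{equation}
where
\[
\cR_t=-[X_t,\omega_t]+\Pi_t\alpha_t^*-\alpha_t\Pi_t^*,\qquad
\cR'_t=-X_t\alpha_t-\alpha_t\overline{X_t}+\Pi_t(1-\overline{\omega_t})-\omega_t\Pi_t .
\]
The direct, exchange and pairing fields are
\begin{gather*}
V*\rho_t=\frac1N\int\hat V(q)\tr(e_{-q}\omega_t)\,e_q\,dq,\\
X_t=\frac1N\int\hat V(q)\,e_q\omega_te_{-q}\,dq,\qquad \Pi_t=\frac1N\int\hat V(q)\,e_q\alpha_te_{-q}\,dq .
\end{gather*}
The \emph{Hartree-Bogoliubov equation} is \eqref{eq:HFB} without $\cR_t,\cR'_t$. Solutions are understood in the mild sense. For $\hat V\in L^1$ the nonlinearities are locally Lipschitz for $\omega_t$ trace class and $\alpha_t$ Hilbert-Schmidt. Both flows act on $\Gamma$ by unitary conjugation and conserve $\tr\omega_t$. Thus solutions are unique, global, and satisfy \eqref{eq:Gamma}; compare \cite{BSS}. We denote the corresponding matrices by $\Gamma_t$ and $\Gamma_t^{\rm HB}$.

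\section{Main results}\label{sec:main}

\begin{assumption}\label{ass}
The potential $V$ is real and even, with $\int|\hat V(q)|\jb q^2dq<\infty$. The operator $\Gamma$ satisfies \eqref{eq:Gamma}, and $R\Omega$ represents it as in Section~\ref{sec:qf}.
\end{assumption}

If $\|\cdot\|_*$ is the operator, Hilbert-Schmidt or trace norm, we set
\[
\sn A_*=\sup_{p,y\in\mathbb R^3}\frac{\|[e^{ip\cdot x+\eps y\cdot\nabla},A]\|_*}{1+|p|+|y|}
\le\sup_p\frac{\|[e_p,A]\|_*}{\jb p}+\sum_{i=1}^3\|[\eps\partial_i,A]\|_* .
\]
For every $\omega$ we have $\sn\omega_\HS^2\le2\|\omega\|_\HS^2$ and $\sn\omega_\HS^2\le\sn\omega_\TR\le2N$. Our bounds are expressed through
\begin{equation}\label{eq:K}
K=N^{2/3}+\tr\omega(1-\omega)+\sn\omega_\HS^2,\qquad \kappa=K^{1/2},\qquad\delta=\frac\kappa{N\eps},\qquad\Lambda=\frac K{N\eps}=\kappa\delta .
\end{equation}
Without any further hypothesis,
\[
N^{2/3}\le K\le3N,\qquad\|\alpha\|_\HS\le\kappa,\qquad\delta\le\sqrt3\,N^{-1/6},\qquad1\le\Lambda\le3N^{1/3}.
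\]

\begin{theorem}[Main result]\label{thm:main}
Let Assumption~\ref{ass} hold and let $k\ge1$. Let $\xi\in\F$ be a unit vector with $\langle\xi,(\cN+1)^{2k}\xi\rangle\le\Xi$, and set
\[
\eta=\|\gamma_\xi\|_\HS+\|\pi_\xi\|_\HS,\qquad\psi_t=e^{-i\mathcal H_Nt/\eps}R\xi .
\]
Consider a normal-ordered monomial with $n_+$ creation and $n_-$ annihilation operators, where $n_++n_-=2j\le2k$, and put $\nu=\max\{1,|n_+-n_-|/2\}$. Let $E_t$ be the difference between $\langle\psi_t,a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2j}}_{\bx_{2j}}\psi_t\rangle$ and the expectation of the same monomial in the quasi-free state $\Gamma_t$. Then, for all $t\ge0$,
\begin{equation}\label{eq:main}
\|E_t\|_{L^2}\le Ce^{Ct}\,\Lambda(\delta+\eta)\,N^{(j-\nu)/2}K^{(\nu-1)/2},
\end{equation}
where $C$ depends only on $V$, $k$ and $\Xi$. The same bound holds with $\Gamma_t^{\rm HB}$ in place of $\Gamma_t$, and
\begin{equation}\label{eq:HB}
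\|\Gamma_t-\Gamma_t^{\rm HB}\|_\HS\le Ce^{Ct}\delta .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] One always has $\eta\le C$, by \eqref{eq:fock}. For an exactly quasi-free datum, $\xi=\Omega$ and $\eta=0$, and the case $j=1$ is \eqref{eq:intro}. The approximation remains meaningful up to times proportional to $\log N$.
\item[(ii)] Under \eqref{eq:MPS} we have $K\le CN^{2/3}$, and \eqref{eq:main} gives
\[
\|E_t\|_{L^2}^2\le Ce^{Ct}(N^{-1/3}+\eta)^2N^{j-2/3-\nu/3}.
\]
The main theorem of \cite{MPS} is this bound without the factor $(N^{-1/3}+\eta)^2$, with a double exponential in time, and with at least $13k/2$ moments of $\xi$ instead of $2k$.
\item[(iii)] If $\|\alpha\|_\HS^2$ is of order $N$ and $\xi=\Omega$, every Wick pairing has norm of order $N^{j/2}$, while the error is $O(N^{j/2-1/3})$. All pairings are then resolved, at every order.
\end{itemize}
\end{remark}

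For the one-particle density matrix, more can be said.

\begin{theorem}[One-particle density matrix]\label{thm:one}
Let Assumption~\ref{ass} hold and let $\xi=\Omega$. Then, with $C$ depending only on $V$,
\begin{align}
\|\gamma_{\psi_t}-\omega_t\|_\HS&\le Ce^{Ct}\big(1+N^{-1/3}\sn\omega_\HS\big),\label{eq:oneHS}\\
\|\gamma_{\psi_t}-\omega_t\|_\TR&\le Ce^{Ct}\Lambda\big(1+N^{-2/3}\sn\omega_\TR+N^{-5/6}K\big).\label{eq:onetr}
\end{align}
\end{theorem}

\begin{remark}
If $\sn\omega_\HS\le CN^{1/3}$, the error in \eqref{eq:oneHS} is $O(1)$ for any pairing matrix. The error in \eqref{eq:onetr} is $O(N^{2/3})$ for every quasi-free state, in particular for every Slater determinant. It is $O(1)$ for the Slater determinants of \cite{BPS}, which satisfy $\sn\omega_\TR\le CN^{2/3}$. For the mixed quasi-free states of \cite{BJPSS}, the two errors are $O(1)$ and $O(N^{1/2})$.
\end{remark}

\begin{theorem}[Optimality]\label{thm:opt}
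Let $V$ be as in Assumption~\ref{ass}, with $V(0)\neq0$. There exist $t_0,c_0,C_0>0$ with the following property. Let $0<t\le t_0$, let $N$ be an integer that is large enough depending on $t$, and let $m$ be an integer with $C_0t^{-1}N^{2/3}\le m\le N$. Then there is a pure quasi-free state with
\[
\tr\omega=N,\qquad\|\alpha\|^2_\HS=m/2,\qquad\sn\omega^2_\HS\le C_0N^{2/3},
\]
whose many-body evolution satisfies
\begin{equation}\label{eq:opt}
\|\Gamma_{\psi_t}-\Gamma'\|_\HS\ge c_0\,t^2\,m^{3/2}N^{-4/3}
\end{equation}
for every orthogonal projection $\Gamma'$ on $\h\oplus\h$.
\end{theorem}

\begin{remark}
For these states $K$ is comparable to $m$, and $\Gamma_t$ is a projection. So \eqref{eq:intro} is sharp from $K\sim N^{2/3}$ to $K\sim N$, and no other evolution through pure quasi-free states can improve it. We do not claim that the time dependence, the bounds for $j\ge2$, or those of Theorem~\ref{thm:one} are optimal. Singular potentials are not covered.
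\end{remark}

In the proofs, $X\lesssim_tY$ means $X\le Ce^{Ct}Y$. The constant $C$ may depend on $V$, on $\Xi$ and on the orders of the moments involved, but not on $N$, $t$ or $\Gamma$. We use Gronwall's lemma in the following form. If $f$ is locally bounded and $f(t)\le g(t)+C\int_0^te^{C(t-s)}f(s)ds$ with $g(t)\lesssim_tY$, then $f(t)\lesssim_tY$.

\section{The fluctuation dynamics}\label{sec:fluct}

\subsection{Propagation of commutators}
Let $\tom_t$ solve the Hartree equation with initial datum $\omega$, and set
\[
U_t=\frac1N\int\hat V(q)\tr(e_{-q}\tom_t)\,e_q\,dq,\qquad h_t=-\eps^2\Delta+U_t-\frac{V(0)}{2N}.
\]
Let $u_t$ solve $i\eps\partial_tu_t=h_tu_t$ with $u_0=1$, so that $\tom_t=u_t\omega u_t^*$. We define
\[
\tal_t=u_t\alpha u_t^T,\qquad e_p(t)=u_t^*e_pu_t .
\]
The next lemma is a variant of estimates in \cite{BPS,GP}. The constant $c$ in it is fixed for the rest of the paper.

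\begin{lemma}\label{lem:comm}
There are $C,c>0$ depending only on $V$ such that, for $0\le s\le t$ and $*\in\{\HS,\TR\}$,
\begin{align}
\|[e_q(s),e_p(t)]\|&\le C\eps\jb p\jb q\,e^{c(t-s)},\label{eq:egorov}\\
\|[e_p(t),\omega]\|_*=\|[e_p,\tom_t]\|_*&\le C\jb p\,e^{ct}\,\sn\omega_* .\label{eq:prop}
\end{align}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_*$ be any of the three norms, and let $A_r=u_ru_s^*Au_su_r^*$ with $\|A\|_*<\infty$. Fix $p$ and $t$. The unitary $G_r=e^{ip\cdot x+2\eps(t-r)p\cdot\nabla}$ solves $i\eps\partial_rG_r=[-\eps^2\Delta,G_r]$, with $G_t=e_p$. Hence $A'_r=G_rA_rG_r^*$ solves the same equation as $A_r$, with $U_r$ replaced by $U'_r=U_r(\cdot+2\eps(t-r)p)$. This gives
\[
i\eps\partial_r(A'_r-A_r)=[-\eps^2\Delta+U'_r,A_r'-A_r]+[U_r'-U_r,A_r].
\]
Since $|\tr e_{-q}\tom_r|\le N$, the Fourier transform of $U'_r-U_r$ is bounded by $2\eps(t-r)|p||q||\hat V(q)|$. Duhamel's formula yields
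\[
\|[e_p,A_t]\|_*\le\|[G_s,A]\|_*+2|p|\int_s^tdr\,(t-r)\int dq\,|\hat V(q)||q|\,\|[e_q,A_r]\|_* .
\]
Thus $f(t)=\sup_p\|[e_p,A_t]\|_*/\jb p$ satisfies
\[
f(t)\le(1+2(t-s))\sn A_*+C\int_s^t(t-r)f(r)\,dr,
\]
and so $f(t)\le Ce^{c(t-s)}\sn A_*$. For \eqref{eq:prop}, take $s=0$ and $A=\omega$. For \eqref{eq:egorov}, take $A=e_q$ and the operator norm, for which $\sn{e_q}_*\le\eps|q|$.
\end{proof}

\subsection{Density fluctuations and excitations}
For a bounded one-particle operator $A$, define
\[
S(A)=R^*d\Gamma(A)R,\qquad D(A)=S(A)-\langle\Omega,S(A)\Omega\rangle,\qquad\sigma(A)=\|D(A)\Omega\|+\|D(A^*)\Omega\| .
\]
Then $[D(A),D(B)]=S([A,B])$. For $A$ acting on $\h$ we have $S(A)=D(A)+\tr A\omega$. In this representation $\cN$ counts the excitations, while the total number of particles is $\cP=R^*\cN R$. The operator $\cP$ commutes with every $S(A)$, and $\|S(A)\varphi\|\le\|A\|\|\cP\varphi\|$. The density fluctuations are
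\[
D_p(t)=D(e_p(t)),\qquad D_p(t)^*=D_{-p}(t).
\]

For $O,A$ acting on $\h$, Wick's rule gives
\begin{equation}\label{eq:cov}
\langle\Omega,D(O)D(A)\Omega\rangle=\tr O\big((1-\omega)A\omega+\alpha A^T\alpha^*\big).
\end{equation}
If $A$ is unitary, then $\tr A^*(1-\omega)A\omega=\tr\omega(1-\omega)+\frac12\|[A,\omega]\|^2_\HS$. Therefore \eqref{eq:prop} implies
\begin{equation}\label{eq:sigma}
\sigma(e_p(t))\le C\jb p\,e^{ct}\kappa .
\end{equation}

Expanding $R^*a^\sharp R$ and normal ordering, we get $D(A)=D^0+D^++D^-$. Here $D^0$ is the second quantization of an operator of norm at most $2\|A\|$. The terms $D^+$ and $D^-$ create and annihilate a pair. Their antisymmetric kernels have Hilbert-Schmidt norms $\|D(A)\Omega\|/\sqrt2$ and $\|D(A^*)\Omega\|/\sqrt2$. All three kernels are sums of products of $A$ with two factors of type $\mathsf u$ or $\mathsf v$, and those of $D^\pm$ contain a factor $\mathsf v$. Hence
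\begin{equation}\label{eq:sigma2}
\sigma(A)\le C\sqrt N\|A\|,\qquad\|D(A)\|_\cQ\le C\|A\|_\HS .
\end{equation}
By \eqref{eq:fock}, for every integer $k\ge0$,
\begin{align}
\|w^kD(A)\varphi\|&\le C\sigma(A)\|w^{k+1}\varphi\|+C\|A\|\|w^{k+2}\varphi\|,\label{eq:D}\\
\|w^kS(A)\varphi\|&\le C\|A\|\|(\cN+N)w^k\varphi\|.\label{eq:SA}
\end{align}
Finally, for $Q\in\cQ$ the commutator with $D(A)$ is quadratic. Its kernels are sums of products of a kernel of $D(A)$ with a kernel of $Q$, and its constant term is its vacuum expectation. Thus
\begin{equation}\label{eq:DQ}
[D(A),Q]=z+Q',\qquad|z|\le C\sigma(A)\|Q\|_\cQ,\qquad\|Q'\|_\cQ\le C\|A\|\|Q\|_\cQ .
\end{equation}

The next lemma allows us to discard states with too many particles. Let $\chi=\mathbf 1(\cP>4N)$ and $\F_<=\ker\chi$.

\begin{lemma}\label{lem:cut}
For every integer $k\ge0$:
\begin{itemize}
\item[(i)] the norms $\|(\cP+N)^{k/2}\varphi\|$ and $\|(\cN+N)^{k/2}\varphi\|$ are equivalent, uniformly in $N$;
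\item[(ii)] if $\varphi\in\F_<$, then $\|w^{k+1}\varphi\|\le C\sqrt N\|w^k\varphi\|$ and $\|w^kS(A)\varphi\|\le CN\|A\|\|w^k\varphi\|$;
\item[(iii)] $\|(\cP+N)^{k/2}\chi\varphi\|\le C\|w^k\varphi\|$ for all $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Iterating \eqref{eq:SA} with $S(A)=\cP$ gives $(\cP+N)^{2k}\le C(\cN+N)^{2k}$. The square root is operator monotone, so $(\cP+N)^k\le C(\cN+N)^k$. The converse follows by exchanging $R$ and $R^*$.

(ii) The operator $\cN$ changes $\cP$ by at most two. Hence $w^{2k}\varphi$ lies in the subspace $\cP\le4N+2k$, and (i) gives $\|w^{2k+2}\varphi\|\le CN\|w^{2k}\varphi\|$. By Cauchy-Schwarz, the ratios $r_l=\|w^{l+1}\varphi\|/\|w^l\varphi\|$ are nondecreasing in $l$. Thus $r_k^2\le r_{2k}r_{2k+1}\le CN$. The second claim then follows from \eqref{eq:SA}.

(iii) Write $\varphi=\varphi'+\varphi''$ with $\varphi'=\mathbf 1(\cN\le N)\varphi$. For $\varphi''$ the claim follows from (i). For $\varphi'$, let $G=\cP-\langle\Omega,\cP\Omega\rangle$. Since $\langle\Omega,\cP\Omega\rangle\le2N$, we have $(\cP+N)\chi\le2G^2/N$. By \eqref{eq:sigma2} and \eqref{eq:D},
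\[
\|(\cP+N)^{k/2}\chi\varphi'\|\le CN^{-k/2}\|G^k\varphi'\|\le CN^{-k/2}\|(\sqrt Nw+w^2)^k\varphi'\|\le C\|w^k\varphi\|.\qedhere
\]
\end{proof}

\subsection{Growth of fluctuations}
Completing the square, we find that up to a real function of time
\[
\mathcal H_N=d\Gamma(h_t)+\frac1{2N}\int\hat V(q)\big(d\Gamma(e_q)-\tr e_q\tom_t\big)\big(d\Gamma(e_{-q})-\tr e_{-q}\tom_t\big)dq .
\]
Let $\mathbb U_t$ act as $u_t^{\otimes n}$ on the $n$-particle sector. Then $\psi_t=\mathbb U_tR\xi_t$ up to a phase, where
\begin{equation}\label{eq:L}
i\eps\partial_t\xi_t=\cL_t\xi_t,\qquad\xi_0=\xi,\qquad\cL_t=\frac1{2N}\int\hat V(q)D_q(t)D_{-q}(t)\,dq .
\end{equation}
The generator $\cL_t$ commutes with $\cP$, and it is bounded and strongly continuous on each subspace $\cP\le n$. All differentiations below are carried out on these subspaces, and the integrated identities extend by density. Since $\hat V$ is even,
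\begin{equation}\label{eq:C}
[\cL_s,D(A)]=\frac1N\int\hat V(q)\Big(S\big([e_q(s),A]\big)D_{-q}(s)+\frac12S\big([e_{-q}(s),[e_q(s),A]]\big)\Big)dq .
\end{equation}

We call $\cD=D_{p_1}(t_1)\cdots D_{p_n}(t_n)$ an \emph{$s$-word of length $n$} if all $t_i\ge s$. Its weight is
\[
\varpi_s(\cD)=\prod_{i=1}^n\jb{p_i}\,e^{c(t_i-s)}\ge1 .
\]
The empty word is the identity and has weight one. The following proposition is the core of the paper.

\begin{proposition}[Joint moments]\label{prp:mom}
For all integers $k,n\ge0$, all $\xi\in\F$ and all $s$-words $\cD$ of length $n$,
\begin{equation}\label{eq:mom}
\|w^k\cD\xi_s\|\lesssim_s\Lambda^k\kappa^n\,\varpi_s(\cD)\,\|w^{2(k+n)}\xi\| .
\end{equation}
Moreover, for every bounded $B$,
\begin{equation}\label{eq:mom2}
\|D(B)\xi_s\|\lesssim_s\sqrt N\Lambda\|B\|\,\|w^2\xi\| .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\xi\in\F_<$. This subspace is invariant under the dynamics and under all words. Let $Z_{k,n}(s)$ be the supremum of $\|w^k\cD\xi_s\|/\varpi_s(\cD)$ over all $s$-words of length at most $n$. It is bounded in $s$, by Lemma~\ref{lem:cut}(i). By \eqref{eq:sigma} and \eqref{eq:D},
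\begin{equation}\label{eq:Z0}
Z_{k,n}(0)\le C\kappa^n\|w^{k+2n}\xi\| .
\end{equation}
Fix an $s$-word $\cD$ of length at most $n$, and put $\Phi_r=\cD\xi_r$ for $0\le r\le s$. Then
\begin{equation}\label{eq:der}
\eps\frac d{dr}\|w^k\Phi_r\|^2\le2\|w^k\Phi_r\|\,\|w^k[\cL_r,\cD]\xi_r\|+|\langle\Phi_r,[\cL_r,w^{2k}]\Phi_r\rangle| .
\end{equation}

Consider the first term. By \eqref{eq:C}, $[\cL_r,\cD]$ is an integral against $N^{-1}\hat V(q)dq$ of a sum of products. In each product one letter $D_{p_i}(t_i)$ of $\cD$ is replaced by $S(B)D_{-q}(r)$ or by $S(B)$, where, by \eqref{eq:egorov},
\[
\|B\|\le C\eps\jb q\jb{p_i}e^{c(t_i-r)} .
\]
We move $S(B)$ to the far left, using $D(A)S(B)=S(B)D(A)+S([A,B])$ and $\|[A,B]\|\le2\|B\|$ for $\|A\|\le1$. This produces at most $2^n$ terms $S(B')\cD'$. In each of them $\cD'$ is an $r$-word of length at most $n$, and
\[
\|B'\|\,\varpi_r(\cD')\le C\eps\jb q^2\varpi_r(\cD).
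\]
Lemma~\ref{lem:cut}(ii) now gives
\begin{equation}\label{eq:first}
\eps^{-1}\|w^k[\cL_r,\cD]\xi_r\|\le C\varpi_r(\cD)Z_{k,n}(r).
\end{equation}

The second term in \eqref{eq:der} vanishes for $k=0$. For $k\ge1$, only the parts $D^\pm$ of $D_q(r)$ fail to commute with $\cN$, and their commutators with $w^{2k}$ have the form $D^\pm g_\pm(\cN)$ with $|g_\pm(\cN)|\le Cw^{2k-2}$. So \eqref{eq:fock} and \eqref{eq:sigma} give
\[
\|w^{1-k}[D_q(r),w^{2k}]\Phi_r\|\le C\jb qe^{cr}\kappa\|w^k\Phi_r\| .
\]
Expanding the commutator with $\cL_r$, we obtain
\begin{align*}
\eps^{-1}|\langle\Phi_r,[\cL_r,w^{2k}]\Phi_r\rangle|
&\le\frac1{N\eps}\int|\hat V(q)|\,|\langle D_q(r)\Phi_r,[D_q(r),w^{2k}]\Phi_r\rangle|\,dq\\
&\le Ce^{cr}\delta\,\varpi_r(\cD)\,Z_{k-1,n+1}(r)\,\|w^k\Phi_r\| .
\end{align*}
We integrate \eqref{eq:der} and use $\varpi_r(\cD)\le e^{cn(s-r)}\varpi_s(\cD)$. With the convention $Z_{-1,n}=0$, this yields
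\[
Z_{k,n}(s)\le e^{cns}Z_{k,n}(0)+C\int_0^se^{cn(s-r)}\big(Z_{k,n}(r)+e^{cr}\delta\,Z_{k-1,n+1}(r)\big)dr .
\]
For $k=0$ this inequality is closed. Since $\delta\Lambda^{k-1}\kappa^{n+1}=\Lambda^k\kappa^n$, Gronwall's lemma, \eqref{eq:Z0} and induction on $k$ prove \eqref{eq:mom} for $\xi\in\F_<$.

For general $\xi$, write $\xi=(1-\chi)\xi+\chi\xi$. By Lemma~\ref{lem:cut}(i),(iii), we have $\|w^l(1-\chi)\xi\|\le C\|w^l\xi\|$ for all $l$, so the first part is covered by the above. For the second part, we use that $\cP$ is conserved and that $\|D_p(t)\varphi\|\le\|(\cP+N)\varphi\|$. This gives
\[
\|w^k\cD\chi\xi_s\|\le C\|(\cP+N)^{k/2+n}\chi\xi\|\le C\|w^{k+2n}\xi\|,
\]
which completes the proof of \eqref{eq:mom}. The same splitting and Lemma~\ref{lem:cut}(ii) give
\[
\|w^2\xi_s\|\le C\sqrt N\|w(1-\chi)\xi_s\|+C\|w^2\xi\|\lesssim_s\sqrt N\Lambda\|w^2\xi\| .
\]
Together with \eqref{eq:sigma2} and \eqref{eq:D}, this proves \eqref{eq:mom2}.
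\end{proof}

\subsection{Expectation values}
We write $\langle\,\cdot\,\rangle_s$ for the expectation in $\xi_s$. The mean of a density fluctuation is smaller than its typical size $\kappa$, and this is the source of the sharp rate.

\begin{proposition}\label{prp:mean}
Let $\|\xi\|=1$ and $\|w^2\xi\|^2\le\Xi$. Then
\begin{align}
|\langle D_p(t)\rangle_t|&\lesssim_t\jb p\,\kappa(\delta+\eta),\label{eq:mean}\\
\|\gamma_{\xi_t}\|_\HS+\|\pi_{\xi_t}\|_\HS&\lesssim_t\Lambda(\delta+\eta).\label{eq:two}
\end{align}
\end{proposition}

\begin{proof}
The decomposition $D^0+D^++D^-$ and \eqref{eq:sigma} give
\[
|\langle D_p(t)\rangle_0|\le2\langle\cN\rangle_0+C\jb pe^{ct}\kappa\eta .
\]
For $s\le t$ let $B_q=[e_q(s),e_p(t)]$. By \eqref{eq:C} and $S(B_q)=\tr B_q\omega+D(B_q)$,
\[
\Big|\frac d{ds}\langle D_p(t)\rangle_s\Big|\le\frac1{N\eps}\int|\hat V(q)|\Big(N\|B_q\|\,|\langle D_{-q}(s)\rangle_s|+\|D(B_q^*)\xi_s\|\|D_{-q}(s)\xi_s\|+\|B_q\|\langle\cP\rangle_s\Big)dq .
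\]
We have $\langle\cP\rangle_s\le CN$. By Proposition~\ref{prp:mom} and $\kappa\le\sqrt{3N}$, the middle product is $\lesssim_s\jb qN\Lambda\|B_q\|$. Using \eqref{eq:egorov}, we see that $f(t)=\sup_p|\langle D_p(t)\rangle_t|/\jb p$ obeys
\[
f(t)\le Ce^{Ct}(\Lambda+\kappa\eta)+C\int_0^te^{c(t-s)}f(s)\,ds .
\]
This proves \eqref{eq:mean}, since $\Lambda=\kappa\delta$.

Now let $\|Q\|_\cQ\le1$, so that $|\langle Q\rangle_0|\le\eta$. Write $[D_q(s),Q]=z_q+Q_q$ as in \eqref{eq:DQ}. Then
\begin{equation}\label{eq:LQ}
[\cL_s,Q]=\frac1{2N}\int\hat V(q)\big(2z_qD_{-q}(s)+D_{-q}(s)Q_q+Q_qD_{-q}(s)\big)dq .
\end{equation}
By \eqref{eq:sigma} and \eqref{eq:mean}, $|z_q\langle D_{-q}(s)\rangle_s|\lesssim_s\jb q^2K(\delta+\eta)$. The expectations of the other two terms are at most $C\|D_{\pm q}(s)\xi_s\|\|w\xi_s\|\lesssim_s\jb q\kappa\Lambda$. Dividing by $N\eps$, we get $|\frac d{ds}\langle Q\rangle_s|\lesssim_s\Lambda(\delta+\eta)$. Integration and duality give \eqref{eq:two}.
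\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The exchange and pairing fields}

\begin{lemma}\label{lem:ex}
Under Assumption~\ref{ass},
\[
\|\omega_t-\tom_t\|_\HS+\|\alpha_t-\tal_t\|_\HS\lesssim_t\delta,\qquad\|\omega_t-\tom_t\|_\TR\lesssim_tN^{-2/3}(K+\sn\omega_\TR).
\]
\end{lemma}

\begin{proof}
We first compare the densities. Let
\[
\mu_p(t)=\tr e_p(\omega_t-\tom_t),\qquad W_t=V*\rho_t-U_t=\frac1N\int\hat V(q)\mu_{-q}(t)\,e_q\,dq .
\]
With $A=u_se_p(t)u_s^*$, Duhamel's formula reads
\[
i\eps\mu_p(t)=\int_0^t\tr A\big([W_s,\omega_s]+\cR_s\big)ds .
\]
By cyclicity of the trace and the symmetry $q\to-q$,
\[
\tr A\big([W_s,\omega_s]+\cR_s\big)=\frac1N\int\hat V(q)\tr\,[A,e_q]\big(\mu_{-q}(s)\omega_s-\omega_se_{-q}\omega_s+\alpha_se_{-q}\alpha_s^*\big)dq .
\]
The last bracket has trace norm at most $N(|\mu_{-q}(s)|+1)$, and $\|[A,e_q]\|$ is bounded by \eqref{eq:egorov}. Gronwall's lemma gives $|\mu_p(t)|\lesssim_t\jb p$. With $W_t'=W_t+V(0)/2N$, it follows from \eqref{eq:prop} that
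\[
\|W'_t\|\lesssim_tN^{-1},\qquad\|[W_t,\tom_t]\|_*\lesssim_tN^{-1}\sn\omega_* .
\]

Next, $\omega_t-\tom_t$ and $\alpha_t-\tal_t$ solve the linear equations with one-particle Hamiltonian $-\eps^2\Delta+V*\rho_t$, with zero initial data and with sources
\[
[W_t,\tom_t]+\cR_t\qquad\text{and}\qquad W'_t\tal_t+\tal_tW_t'+\cR_t' .
\]
Since $e_q\omega_te_{-q}=\omega_t+[e_q,\omega_t]e_{-q}$,
\[
\|[X_t,\omega_t]\|_*\le\frac2N\int|\hat V(q)|\,\|[e_q,\omega_t]\|_*\,dq\le\frac CN\big(e^{ct}\sn\omega_*+\|\omega_t-\tom_t\|_*\big).
\]
We also have $\|X_t\|\le C/N$ and $\|\Pi_t\|_\HS\le C\|\alpha_t\|_\HS/N$. So all other terms of $\cR_t$ and $\cR'_t$ have Hilbert-Schmidt norm at most $CN^{-1}(\kappa+\|\alpha_t-\tal_t\|_\HS)$. Gronwall's lemma gives the first claim. In particular $\|\alpha_t\|_\HS\lesssim_t\kappa$, whence $\|\Pi_t\alpha_t^*\|_\TR\lesssim_tK/N$. The second claim follows in the same way.
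\end{proof}

The Hartree-Bogoliubov solution is $(\tom_t,e^{-iV(0)t/N\eps}\tal_t)$. Its Hilbert-Schmidt distance from $(\tom_t,\tal_t)$ is at most $Ct\delta$. Together with Lemma~\ref{lem:ex}, this proves \eqref{eq:HB}.

\subsection{Proof of Theorem \ref{thm:main}}
Insert $\psi_t=\mathbb U_tR\xi_t$ in the correlation function, conjugate each $a^\sharp_\bx$ with $\mathbb U_tR$, and put the result in normal order. We obtain finitely many terms. Each is a product of $j-m$ contractions and of a normal-ordered $2m$-point function of $\xi_t$, for some $0\le m\le j$. The latter is acted on in each variable by an operator of norm at most one. The factors depend on disjoint sets of variables, so their $L^2$ norms multiply.

The original monomial is normal ordered. Hence each contraction is, up to sign and complex conjugation, a kernel of $\tom_t$ or $\tal_t$. These have norms at most $\sqrt N$ and $\kappa$, respectively. If $m\ge1$, the number of factors $\tom_t$ is at most $\min\{j-1,n_+,n_-\}=j-\nu$. Since $K\le3N$, the product of the contractions has norm at most
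\[
C\Theta\,\kappa^{1-m},\qquad\text{where}\quad\Theta=N^{(j-\nu)/2}K^{(\nu-1)/2}.
\]

By \eqref{eq:two}, the terms with $m=1$ are $\lesssim_t\Theta\Lambda(\delta+\eta)$. For $2\le m\le k$, Lemma~\ref{lem:HS} and \eqref{eq:mom} bound the $2m$-point function by $C\|w^m\xi_t\|\lesssim_t\Lambda^m$. These terms are therefore
\[
\lesssim_t\Theta\kappa^{1-m}\Lambda^m=\Theta\Lambda\delta^{m-1}\le C\Theta\Lambda\delta .
\]
The terms with $m=0$ add up to the Wick sum for $(\tom_t,\tal_t)$. We replace the factors one at a time by those of $\Gamma_t$, or by those of $\Gamma_t^{\rm HB}$. By Lemma~\ref{lem:ex}, each replacement produces one difference of norm $\lesssim_t\delta$, multiplied by $j-1$ factors whose product has norm $\lesssim_t\Theta$. Since $\Lambda\ge1$, this proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:one}}
We treat both norms together. For $*=\HS$, let $O$ range over the operators on $\h$ with $\|O\|_\HS\le1$, and set $(\mathsf b,\mathsf d)=(\Lambda,\kappa)$. For $*=\TR$, let $O$ range over those with $\|O\|\le1$, and set $(\mathsf b,\mathsf d)=(\sqrt N\Lambda,K)$. In both cases put $\mathsf a=\sn\omega_*$. By \eqref{eq:prop}, \eqref{eq:sigma2} and Proposition~\ref{prp:mom},
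\begin{equation}\label{eq:ab}
|\tr[e_q(s),O]\omega|\lesssim_s\jb q\,\mathsf a,\qquad\|D(O)\xi_s\|\lesssim_s\mathsf b .
\end{equation}
The range of $O$ is invariant under adjoints and under $O\mapsto\frac12[e_q(s),O]$. Define
\[
Y(s)=\sup_{O,\ p,\ t\ge s}\frac{|\langle D(O)D_p(t)\rangle_s|}{\jb p\,e^{c(t-s)}} .
\]
Formula \eqref{eq:cov} and the identity $(1-\omega)A\omega=(1-\omega)[A,\omega]+\omega(1-\omega)A$ give $Y(0)\le C(\mathsf a+\mathsf d)$.

Let $r\le t$ and $\varpi=\jb pe^{c(t-r)}$. The $r$-derivative of $\langle D(O)D_p(t)\rangle_r$ consists of two terms. For the first, \eqref{eq:C}, \eqref{eq:ab} and \eqref{eq:mom} with $n\le2$ give
\[
\eps^{-1}|\langle[\cL_r,D(O)]D_p(t)\rangle_r|\lesssim_r\frac{\kappa^2}{N\eps}(\mathsf a+\mathsf b)\,\varpi=\Lambda(\mathsf a+\mathsf b)\,\varpi .
\]
For the second, we use \eqref{eq:C} with $B_q=[e_q(r),e_p(t)]$, where $\|B_q\|\le C\eps\jb q\varpi$. The scalar part $\tr B_q\omega$ of $S(B_q)$ contributes at most $C\varpi Y(r)$. The remaining parts are controlled by \eqref{eq:ab} and by
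\[
\|D(B_q)D_{-q}(r)\xi_r\|+\|S([e_{-q}(r),B_q])\xi_r\|\lesssim_r\jb qN\Lambda\|B_q\| .
\]
This bound follows from \eqref{eq:sigma2}, \eqref{eq:D} and \eqref{eq:mom}, because $\kappa,\Lambda\le C\sqrt N$. Hence
\[
\eps^{-1}|\langle D(O)[\cL_r,D_p(t)]\rangle_r|\le C\varpi\big(Y(r)+e^{Cr}\Lambda\mathsf b\big).
\]
Gronwall's lemma gives $Y(s)\lesssim_s\mathsf d+\Lambda(\mathsf a+\mathsf b)$.

We now apply \eqref{eq:C} to $\langle D(O)\rangle_s$, which vanishes at $s=0$. By \eqref{eq:ab} and \eqref{eq:mean} with $\eta=0$,
\[
\Big|\frac d{ds}\langle D(O)\rangle_s\Big|\lesssim_s\frac1{N\eps}\big(\Lambda\mathsf a+Y(s)+\mathsf a+\mathsf b\big).
\]
Since $\langle D(O)\rangle_t=\tr u_tOu_t^*(\gamma_{\psi_t}-\tom_t)$, duality and Lemma~\ref{lem:ex} yield
\[
\|\gamma_{\psi_t}-\omega_t\|_*\lesssim_tN^{-2/3}\big(\mathsf d+\Lambda(\mathsf a+\mathsf b)\big).
\]
For $*=\TR$ this is \eqref{eq:onetr}. For $*=\HS$ it implies \eqref{eq:oneHS}, as $\Lambda\le3N^{1/3}$.\qed

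\appendix
\section{Optimality of the rate for paired oscillator states}\label{app}
We prove Theorem~\ref{thm:opt}. The strategy is to show that the phase of the pairs becomes correlated with the number of particles, and that this forces many excitations. Throughout, times are at most one and $m\ge N^{2/3}$.

\paragraph{The state.}
Let $L\ge1$ be a constant to be chosen. Let $f_1,f_2,\dots$ be an orthonormal basis of eigenfunctions of $-\eps^2\Delta+L^4|x|^2$ on $\h$, ordered by energy. The first $2N$ of them belong to oscillator levels of index $O(N^{1/3})$, so
\begin{equation}\label{eq:osc}
\|xf_n\|\le C/L,\qquad\|\eps\nabla f_n\|\le CL\qquad(n\le2N).
\end{equation}
Group $f_{N-m+1},\dots,f_{N+m}$ into $m$ pairs $(g_i,g_i')$, and let $P$ be the projection onto their span. The initial state is
\[
R\Omega=\prod_{i=1}^m\frac{1+a^*(g_i)a^*(g_i')}{\sqrt2}\prod_{n\le N-m}a^*(f_n)\,\Omega .
\]
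We choose $R$ so that
\[
Ra(g_i)R^*=\frac{a(g_i)-a^*(g_i')}{\sqrt2},\qquad Ra(g_i')R^*=\frac{a(g_i')+a^*(g_i)}{\sqrt2} .
\]
Then $\omega=\sum_{n\le N-m}|f_n\rangle\langle f_n|+P/2$ and $\alpha\alpha^*=\omega(1-\omega)=P/4$.

The operators $x$ and $\eps\nabla$ connect only neighbouring levels. The eigenvalues of $\omega$ jump at only two places, and the relevant levels have multiplicity $O(N^{2/3})$. Hence $[x,\omega]$ and $[\eps\nabla,\omega]$ have norm at most $C_L$ and rank $O(N^{2/3})$. It follows that $\sn\omega^2_\HS\le C_LN^{2/3}$ and $m/2\le K\le C_Lm$. The state has at most $2N$ particles, so $\xi=\Omega\in\F_<$.

\paragraph{Pseudospin.}
Let $T=R^*\sum_ia(g_i')a(g_i)R$, and set $J_1=(T+T^*)/2$ and $J_2=(T-T^*)/2i$. These are two components of a sum of $m$ commuting spins, each of size $0$ or $1/2$. Thus $|J_1|\le m/2$ and $J_1^2+J_2^2\le\frac m2(\frac m2+1)$. Our choice of $R$ gives $d\Gamma(P)=m-2J_1$. Therefore
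\begin{equation}\label{eq:spin}
J_2^2\le\frac m2+m\Big(\frac m2-J_1\Big)=\frac m2\big(1+d\Gamma(P)\big).
\end{equation}
Moreover $J_2\in\cQ$, with $\|J_2\|_\cQ\le C\sqrt m$.

\paragraph{Correlation with the particle number.}
The operator $G=\cP-N=D_0(s)$ is conserved, and $\|G\xi_s\|^2=m$. Let $f(s)=\langle GJ_2\rangle_s$, so that $|f(0)|\le Cm$. Put $\tau_q(s)=\tr e_q(s)P$. From $[d\Gamma(A),a(g)]=-a(A^*g)$ we get
\[
\langle\Omega,[D(A),T]\Omega\rangle=-\tfrac12\tr AP,\qquad\langle\Omega,[D(A),T^*]\Omega\rangle=\tfrac12\tr AP .
\]
So \eqref{eq:LQ} holds for $Q=J_2$ with $z_q=\frac i2\tau_q(s)$ and $\|Q_q\|_\cQ\le C\sqrt m$. By \eqref{eq:mom},
\[
|\langle GD_{-q}(s)Q_q\rangle_s|+|\langle GQ_qD_{-q}(s)\rangle_s|\le C\jb q\sqrt m\,\kappa^2\Lambda\le C_L\jb qm^2\delta .
\]
By \eqref{eq:cov}, $\langle GD_{-q}(s)\rangle_0=\frac12\tau_{-q}(s)$. By \eqref{eq:first} and \eqref{eq:mom}, the derivative of $r\mapsto\langle GD_{-q}(s)\rangle_r$ on $[0,s]$ is at most $C_L\jb qm$ in modulus. Since $\eps f'(s)=i\langle G[\cL_s,J_2]\rangle_s$, we conclude that
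\[
N\eps f'(s)=-\frac14\int\hat V(q)|\tau_q(s)|^2dq+O_L\big((s+\delta)m^2\big).
\]
The Heisenberg equations for $x$ and $\eps\nabla$, the bound $\|\nabla U_s\|_\infty\le C$ and \eqref{eq:osc} give $\|xu_sf_n\|\le C(L^{-1}+Ls)$ for $n\le2N$. Hence $|\tau_q(s)-2m|\le Cm|q|(L^{-1}+Ls)$, and
\[
N\eps f'(s)=-m^2\big(V(0)+O(L^{-1})+O_L(s+\delta)\big).
\]
We choose $L$ large, then $t_0$ small, then $N$ large. For $t\le t_0$ this gives
\[
|f(t)|\ge\tfrac12|V(0)|\,t\,m^2N^{-2/3}-Cm .
\]
By Cauchy-Schwarz, $\langle J_2^2\rangle_t\ge|f(t)|^2/m$. If $m\ge C_0t^{-1}N^{2/3}$ with $C_0$ large, \eqref{eq:spin} therefore yields a constant $c_1>0$ such that
\begin{equation}\label{eq:many}
\tr P\gamma_{\xi_t}=\langle d\Gamma(P)\rangle_t\ge c_1t^2m^2N^{-4/3}.
\end{equation}

\paragraph{Distance from projections.}
The upper left block of $\Gamma_{\xi_t}-\Gamma_{\xi_t}^2$ is $\gamma_{\xi_t}-\gamma_{\xi_t}^2-\pi_{\xi_t}\pi_{\xi_t}^*$. By \eqref{eq:two}, the last two terms have trace norm at most $C\Lambda^2\delta^2\le Cm^2N^{-5/3}$. For $N$ large depending on $t$, this is less than half the lower bound in \eqref{eq:many}. Testing the block against $P$, whose Hilbert-Schmidt norm is $\sqrt{2m}$, we get
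\[
\|\Gamma_{\xi_t}-\Gamma_{\xi_t}^2\|_\HS\ge\frac{c_1}{2\sqrt2}\,t^2m^{3/2}N^{-4/3}.
\]
The operators $\Gamma_{\psi_t}$ and $\Gamma_{\xi_t}$ are unitarily equivalent. Finally, if $\Gamma'$ is an orthogonal projection, then $\|\Gamma_{\psi_t}-\Gamma_{\psi_t}^2\|_\HS\le3\|\Gamma_{\psi_t}-\Gamma'\|_\HS$. This proves \eqref{eq:opt}.\qed

\end{document}
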